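# Rigidity and reconstruction need the same connectivity, up to a constant factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garamvölgyi proved that an unbounded graph matroid family has the Whitney property if and only if it has the Lovász–Yemini property. We show that the two connectivity constants differ by at most an absolute constant factor, and that for large graphs the loss is only additive. We also show that both properties are equivalent to the existence of a single rigid bipartite graph on at least three vertices. For generic rigidity in dimension $d\ge100$, we determine the reconstruction threshold to within 2.

## 1. Introduction

Graphs are finite and simple. A *graph matroid family* $\mathcal M$ assigns to each graph $G$ a matroid $\mathcal M(G)$ on $E(G)$, invariantly under isomorphisms and compatibly with taking subgraphs. Write $r$ for the rank function and $\rho(n)=r(K_n)$. Throughout, $\mathcal M$ is *unbounded*, meaning that $\rho$ is unbounded.

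An $n$-vertex graph is *rigid* if its rank is $\rho(n)$. A graph $G$ is *reconstructible* if every isomorphism $\mathcal M(G)\to\mathcal M(H)$, where $H$ has no isolated vertices, is induced by a graph isomorphism. Let $\mathrm{LY}(\mathcal M)$, respectively $\mathrm W(\mathcal M)$, be the least $k\ge1$ such that every $k$-connected graph is rigid, respectively reconstructible. The *Lovász–Yemini* and *Whitney* properties say that these numbers are finite.

Suppose $\mathcal M$ has a circuit, as it does when $\mathrm{LY}(\mathcal M)<\infty$. Its *dimensionality* $d\ge1$ is the least integer such that some circuit has minimum degree $d+1$. Its *threshold* $t>d$ is one less than the least number of vertices of such a circuit. There is a constant $r_0$ with $\rho(n)=dn+r_0$ for all $n\ge t$ [1, Lemma 2.1].

### Previous results

The best general bound I know of is the main theorem of Garamvölgyi [1, Lemma 3.2 and Theorem 3.3]. With $c=\mathrm{LY}(\mathcal M)$, it reads
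$$c\le \mathrm W(\mathcal M)\le \max(c,t)+\rho\big(\max(c,t)-1\big)+2. \tag{1}$$
He asks how tight this is, and suggests that $c+O(1)$, or even $c+2$, might suffice.

The upper bound in (1) can be quadratic in $c$ when $t\le c$. In general it is not bounded by any function of $c$. For example, let $r_1$ and $r_2$ be the ranks of the graphic matroid and of its two-fold union. For $j\ge4$, the Higgs lift with rank $\min(r_2,r_1+j)$ has $c\le4$ and $t>j$.

For the generic rigidity matroids $\mathcal R_d$ with $d\ge2$, we have $\mathrm{LY}(\mathcal R_d)=d(d+1)$ by Villányi [9] and Lovász and Yemini [5]. So (1) gives a bound of order $d^3$, stated as $d(d+1)^2$ in [1, Theorem 3.12]. Sharper results are known for particular families: graphic matroids (3, Whitney [10]), $\mathcal R_2$ (7, Jordán and Kaszanitzky [4]), and count matroids and the $C^1_2$-cofactor matroid (Garamvölgyi, Jordán and Király [2]).

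### New results

**Theorem 1.** There is an absolute constant $A$ such that every unbounded graph matroid family satisfies
$$\mathrm{LY}(\mathcal M)\le \mathrm W(\mathcal M)\le A\cdot\mathrm{LY}(\mathcal M).$$

This removes $t$ and $\rho$ from (1) and is optimal up to the value of $A$. Our $A$ is large, but the next bound has small constants.

**Theorem 2.** Let $c=\mathrm{LY}(\mathcal M)<\infty$. Every $(c+50d+51)$-connected graph with at least $\max(t+2,\,20r_0/d)$ vertices is reconstructible.

**Theorem 3.** For $d\ge2$, we have $\mathrm W(\mathcal R_d)\le\max\{d(d+1)+2,\ \binom{d+1}2+50d+51\}$. In particular,
$$d(d+1)\le \mathrm W(\mathcal R_d)\le d(d+1)+2\qquad\text{for } d\ge100.$$

**Theorem 4.** For an unbounded family, the Whitney and Lovász–Yemini properties both hold if and only if some bipartite graph on at least three vertices is rigid.

Theorem 4 also yields a family that has the Lovász–Yemini property but is not 1-extendable, which answers another question of [1]. We do not decide whether $\mathrm W\le\mathrm{LY}+O(1)$ holds for every family.

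## 2. Preliminaries

Auxiliary graphs may have isolated vertices. The *deficiency* of $J$ is $\operatorname{def}(J)=\rho(|V(J)|)-r(J)$. The *closure* $\operatorname{cl}(J)$ is obtained by adding every vertex pair that $E(J)$ spans in the matroid, and $J$ is *closed* if $J=\operatorname{cl}(J)$. A vertex is *simplicial* if its neighbours form a clique. For a vertex set $K$, $N_J(K)$ is the set of its neighbours outside $K$.

**(P1)** Edges at a vertex of degree at most $d$ are coloops. Hence $r(J)\ge r(J-v)+\min(d,\deg v)$, and $\rho$ is strictly increasing on the positive integers. Also, the complement of a vertex star is a flat. Intersections and induced subgraphs of closed graphs are closed.

**(P2)** Let $c=\mathrm{LY}(\mathcal M)$. In a closed graph, the vertex set of a $c$-connected subgraph is a clique. Adding a vertex of degree at least $c$ to a $c$-connected graph, or to a clique, gives a $c$-connected graph.

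**(P3)** Let $C_1,\dots,C_m$ be graphs containing $J$, and let $I_1,\dots,I_m$ be sets of pairs of vertices of $J$. Suppose $r(C_i+I_i)=r(C_i)+|I_i|$ for all $i$, and $I_i\subseteq E(C_j)$ for all $i\ne j$. Then $\operatorname{def}(J)\ge\sum|I_i|$. Indeed, add the $I_i$ to $J$ one at a time and use submodularity.

We use four known results.

- **Mader's subgraph theorem** [6]. A graph of average degree at least $4s$ has an $s$-connected subgraph.
- **Mader's cycle theorem** [7]. In a $k$-connected graph, call an edge *critical* if deleting it destroys $k$-connectivity. Every cycle of critical edges contains a vertex of degree $k$.
- **Removable vertices** [1, Lemma 3.20]. If $\mathcal M$ has a circuit, there is a $\delta$ such that every graph $G$ of minimum degree at least $\delta$ has a vertex $v$ with $r(G)\le r(G-v)+d$.
- **Redundant rigidity** [9, Theorem 5.1]. A $d(d+1)$-connected graph remains $\mathcal R_d$-rigid after deleting any $\binom{d+1}2$ or fewer edges. This is used only for Theorem 3.

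## 3. Cloning and the bipartite criterion

A *clone* of a vertex $v$ of $J$ is a new vertex joined to $N_J(v)$. Cloning was used by Tyomkyn [8] to study circuits of plane rigidity families. Here it replaces 1-extendability.

If $r(J)\le r(J-v)+d$, then by symmetry and submodularity each clone of $v$ raises the rank by at most $d$.

**Lemma 5.** Suppose $K_{m,m}$ is rigid, where $m\ge2$. If $\deg_J v\ge\max(m,d)$ and $r(J)\le r(J-v)+d$, then $N_J(v)$ is a clique of $\operatorname{cl}(J-v)$.

*Proof.* Add $m-1$ clones of $v$ to get $J'$. Any two vertices $y,z\in N_J(v)$ lie in a copy of $K_{m,m}$ in $J'$, so $J'$ spans $yz$. By (P1),
$$r(J-v+yz)+md\le r(J'+yz)=r(J')\le r(J-v)+md.\qquad\square$$

*Proof of Theorem 4.* The two properties are equivalent by [1]. If $c=\mathrm{LY}(\mathcal M)<\infty$, then $K_{c+1,c+1}$ is rigid.

Conversely, a rigid bipartite graph on $m\ge3$ vertices spans a pair within one of its sides. By symmetry, $K_{m,m}$ spans all pairs within its sides, so it is rigid and $\mathcal M$ has a circuit. Let $k=\max(\delta,m,t)$. We show that every $k$-connected graph $G$ is rigid, by the induction on vertices used in [1, 9].

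We may assume that $G$ is not complete, so it has at least $k+2$ vertices. Choose $v$ with $r(G)\le r(G-v)+d$. Deleting $v$ and making $N_G(v)$ a clique gives a $k$-connected graph, which is rigid by induction. By Lemma 5, $G-v$ is rigid. Since $G-v$ has at least $t$ vertices, (P1) shows that $G$ is rigid. $\square$

**Example.** For $d=1$, being *1-extendable* means that subdividing an edge preserves independence. Take algebraically independent reals $x_v$ and represent the edge $uv$, up to sign, by
$$\Big(e_u-e_v,\ \frac{(1,\ x_u+x_v,\ x_ux_v)}{x_u-x_v}\Big)\in\mathbb R^V\oplus\mathbb R^3 .$$
This family has $\rho(n)\le n+2$ and $d=1$. A functional vanishing on a graph amounts to numbers $\zeta_v$ and a function $b(x,y)=\big(a_0+a_1(x+y)+a_2xy\big)/(x-y)$ such that $b(x_u,x_v)=\zeta_u-\zeta_v$ on every edge.

A 4-cycle imposes the condition $b(x,y)-b(x',y)-b(x,y')+b(x',y')=0$. No nonzero $b$ satisfies this identically, because $b$ has a pole along $x=y$. By genericity, three disjoint 4-cycles force $b=0$. Thus $K_{6,6}$ has rank 14 and is rigid, and the family has the Lovász–Yemini property.

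Now let $\{1,2\}$ be one side of $K_{2,N}$. Take $b$ with numerator $(x-x_1)(y-x_2)+(x-x_2)(y-x_1)$. Put $\zeta_1=-\zeta_2=x_2-x_1$ and all other $\zeta_v=0$. This functional vanishes on $K_{2,N}$ but not on the pair $12$. If the family were 1-extendable, we could add $12$ to a basis and subdivide it, getting $r(K_{2,N+1})\ge r(K_{2,N})+2$ for all $N$. This contradicts $\rho(n)\le n+2$.

## 4. Closed graphs of large degree

From now on, $c=\mathrm{LY}(\mathcal M)<\infty$.

**Lemma 6.** For every $\varepsilon>0$ there is an integer $\alpha$, depending only on $\varepsilon$, with the following property. Let $J$ have $N$ vertices, $b$ of which have degree less than $\alpha c$.

(a) We have $\operatorname{def}(J)\le\varepsilon N+2cb$.

(b) If $J$ is closed, then at most $\varepsilon N+17cb$ of its vertices are not simplicial.

*Proof.* (a) We prove that for every integer $\alpha\ge4$,
$$\operatorname{def}(J)\le 5N/\sqrt\alpha+2cb. \tag{2}$$
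The use of the cycle theorem below is standard in connectivity augmentation; see [3]. If $N\le c$, then $b=N$ and (2) is trivial. So assume $N>c$.

Pick each vertex independently with probability $p=1/\sqrt\alpha$. By Chebyshev's inequality, a vertex of degree at least $\alpha c$ has fewer than $c$ picked neighbours with probability at most $4/(p\alpha c)\le4p$. Hence there is a set $P$ with $|P|\le5pN+b$ such that every vertex outside $P$ has at least $c$ neighbours in $P$.

Add at most $cb$ edges to $J$ to get a graph $J'$ of minimum degree at least $c$. Making $P$ a clique makes $J'$ $c$-connected. Let $F$ be a minimal set of pairs in $P$ such that $J'+F$ is $c$-connected. The edges of $F$ are critical and their ends have degree greater than $c$, so $F$ is a forest. Thus $\operatorname{def}(J)\le cb+|P|$, which gives (2).

(b) Take $\alpha=a^2$ for a large integer $a$, and put $s=ac+1$. Choose a maximal family $\mathcal Q$ of disjoint $s$-vertex cliques. Let $R$ be the set of uncovered vertices of degree at least $\alpha c$.

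A random choice gives a set $R'\subseteq R$ such that at least $\alpha c|R|/4$ edges have exactly one end in $R'$. These edges form a bipartite graph. It has no $s$-connected subgraph, since by (P2) that would give an $s$-vertex clique inside $R'$. Mader's subgraph theorem gives $\alpha c|R|/4\le2sN$, so $|R|\le16N/a$.

Let $B$ contain each covered vertex independently with probability $1/2$. Let $J_B$ be the spanning subgraph of $J$ formed by the edges of $J-B$ and the cliques of $\mathcal Q$. Covered vertices have degree at least $ac$ in $J_B$. By Chebyshev's inequality, a vertex of $R$ has smaller degree with probability at most $4/(a^2c)$. Applying (2) with $a$ in place of $\alpha$,
$$\mathbb E\operatorname{def}(J_B)\le 5N/\sqrt a+8N/a^2+2cb. \tag{3}$$

For each covered non-simplicial vertex $x$, fix two nonadjacent neighbours $y_x,z_x$. Call $x$ *selected* if $x\in B$ and $y_x,z_x\notin B$. This has probability at least $1/8$. In each clique of $\mathcal Q$, reserve $c$ selected vertices, or all of them if there are fewer. For the other selected vertices $x$ in turn, add the edges $xy_x$ and $xz_x$ to $J_B$.

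We claim that every step raises the rank. Just before $x$ is processed, $x$ and the $c$ reserved vertices of its clique $Q$ all have closed neighbourhood $Q$. So swapping $x$ with one of them is an automorphism of the current graph that fixes $y_x$ and $z_x$. If both new edges were already spanned, all $c$ reserved vertices would therefore be adjacent to $y_x$ and $z_x$ in the closed graph $J$. These $c+2$ vertices would form a $c$-connected subgraph, forcing $y_xz_x\in E(J)$, a contradiction.

Thus at most $\operatorname{def}(J_B)+N/a$ vertices are selected. The number of non-simplicial vertices is therefore at most
$$b+16N/a+8\big(\mathbb E\operatorname{def}(J_B)+N/a\big).$$
By (3), this is at most $\varepsilon N+17cb$ when $a$ is large in terms of $\varepsilon$. $\square$

## 5. Two graphs with the same matroid

Let $G$ be a rigid graph with $n$ vertices and minimum degree at least 2. Let $H$ have $n'$ vertices, none isolated. Given an isomorphism $\mathcal M(G)\cong\mathcal M(H)$, use it to identify both edge sets with one set $E$. By (P1),
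$$0\le n'-n\le\rho(n')-\rho(n)=\operatorname{def}(H). \tag{4}$$

We work in $H$ and call the vertices of $G$ *colours*. Each edge has two colours, namely its ends in $G$. Let $F_u$ be the set of edges with colour $u$, and let $S_w$ be the set of edges at $w\in V(H)$. Both $E\setminus F_u$ and $E\setminus S_w$ are flats.

For a colour $u$ and a nonempty set $X$ of colours, define closed graphs on $V(H)$ by
$$C_u=\operatorname{cl}(H-F_u),\qquad C_X=\bigcap_{u\in X}C_u,\qquad C_\emptyset=\operatorname{cl}(H).$$
The graph $C_u$ contains no edge of $F_u$. An edge of $H$ *survives* $X$ if neither of its colours is in $X$. Surviving edges belong to $C_X$.

Call $x\in V(H)$ *matched* if $S_x=F_u$ for some colour $u$, and write $x^\circ=u$. The map $x\mapsto x^\circ$ is injective, since two stars of a simple graph share at most one edge. If every vertex of $H$ is matched, then by (4) this map is a graph isomorphism inducing our identification.

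Given a set $D$ of matched vertices, put
$$T=V(H)\setminus D,\qquad U=V(G)\setminus D^\circ,\qquad\text{so that } |T|-|U|=n'-n.$$
A *body* is the vertex set of a component of $H[D]$. A *bar* is an edge between a body and $T$. Edges inside bodies have no colour in $U$. A bar has exactly one colour in $U$, called its *label*. The labels of the bars at a body $K$ form the set $N_G(K^\circ)$.

For $X\subseteq U$, let $N_X(K)$ be the set of vertices of $T$ joined to $K$ by a bar that survives $X$. We write $N_u(K)$ when $X=\{u\}$. Call $D$ *solid* if
$$K\cup N_X(K)\text{ is a clique of }C_X\quad\text{for every body $K$ and every }X\subseteq U. \tag{5}$$
It suffices to check (5) for $|X|\le1$. If $|U|\ge3$, it suffices to check $|X|=1$, since any two vertices of $K\cup N_\emptyset(K)$ lie in $K\cup N_u(K)$ for some $u\in U$.

If $D$ is solid, then all bars between a body $K$ and a vertex $w$ have the same label. Otherwise, let $u$ be one of their labels. Then $w\in N_u(K)$, and (5) puts an edge of $F_u$ in $C_u$, which is impossible. Consequently
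$$|N_X(K)|\ge|N_G(K^\circ)\setminus X|. \tag{6}$$

## 6. The linear bound

Fix $\varepsilon=1/1000$ and take $\alpha$ from Lemma 6. Choose an integer $\beta\ge8\alpha$ such that $68x^3e^{-x/32}\le\varepsilon$ for all $x\ge\beta$. These are absolute constants. In this section, $\ell=\beta c$ and $k=4\ell$.

**Proposition 7.** In the setting of Section 5, if $G$ is $k$-connected, then $H$ is rigid.

*Proof.* We grow a solid set one vertex at a time until only $k$ colours remain in $U$.

**Step 1: the stars of $H$.** We claim that for each $w\in V(H)$, one of the following holds.

(i) $S_w$ contains $\ell$ edges that form a matching in $G$.

(ii) There is a set of fewer than $2\ell$ colours, each on at least $\ell$ edges of $S_w$, such that every edge of $S_w$ has one of them.

If (i) fails, then $S_w$ has a vertex cover $Z$ in $G$ with $|Z|<2\ell$. Let $Z_0$ consist of the colours in $Z$ that are on at least $\ell$ edges of $S_w$. The graph $G-Z$ is $c$-connected. Each vertex of $Z\setminus Z_0$ sends at least $\ell\ge c$ edges not in $S_w$ to $G-Z$. So $G-Z_0-S_w$ is $c$-connected and spans every edge of $G-Z_0$. Since $E\setminus S_w$ is a flat, $Z_0$ covers $S_w$, which gives (ii).

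In both cases $|S_w|\ge\ell$.

**Step 2: deleting random colours.** In Steps 2–4, $D$ is any solid set with $|U|\ge k$. The empty set is an example. Each body $K$ has at least $k$ labels, because $N_G(K^\circ)$ either equals $U$ or separates $G$.

Given $X\subseteq U$, call $w\in T$ *alive* if some edge of $S_w$ survives $X$. Let $\Gamma_X$ be the closed graph induced by $C_X$ on the alive vertices. It contains all surviving edges inside $T$ and a clique on each set $N_X(K)$.

The graph $\Gamma_\emptyset$ has vertex set $T$, and its minimum degree is at least $\ell$ by Step 1 and (6). By (5) and (6), making $T$ a clique makes $\operatorname{cl}(H)$ $c$-connected. Hence (4) and Lemma 6(a) give
$$|T|-|U|\le\operatorname{def}(H)\le\operatorname{def}(\Gamma_\emptyset)\le\varepsilon|T|. \tag{7}$$

Now let $X$ contain each colour of $U$ independently with probability $1/2$. Fix $w\in T$. We choose at most $2\ell$ *bundles*, each consisting of $\ell$ edges of $S_w$. In case (i), the only bundle is the matching. In case (ii), for each covering colour we take one bundle of edges with that colour, and call the colour its *centre*.

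Call an edge of a bundle *free* if its colours other than the centre avoid $X$. Within a bundle these events are independent, and each has probability at least $1/4$. The bundles meet at most $2\ell^2$ bodies. By Hoeffding's inequality, the following both hold except with probability at most $2\ell e^{-\ell/32}+2\ell^2e^{-\ell/2}\le4\ell^2e^{-\ell/32}$:

- every bundle has at least $\ell/8$ free edges;
- every body met by a bundle has more than $\ell$ labels outside $X$.

Suppose both hold and $w$ is alive. Then some bundle has at least $\ell/8$ surviving edges; in case (ii), take a bundle whose centre is not in $X$. If these edges all lie inside $T$, then $w$ has degree at least $\ell/8\ge\alpha c$ in $\Gamma_X$. If one of them is a bar, then $w$ has degree at least $\ell$, by (6).

Since $17c\cdot4\ell^2e^{-\ell/32}\le\varepsilon$, Lemma 6 yields
$$\mathbb E\operatorname{def}(\Gamma_X)\le2\varepsilon|T|,\qquad \mathbb E\,\#\{\text{non-simplicial vertices of }\Gamma_X\}\le2\varepsilon|T|. \tag{8}$$

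**Step 3: most vertices of $T$ are matched.** Say that a colour $u$ *owns* $w$ if $S_w\subseteq F_u$. Each vertex has at most one owner, and colours in $U$ own only vertices of $T$. Let $U_0$ be the set of $u\in U$ such that some edge of $F_u$ has neither end owned by $u$.

Call $u\in X$ *active* if some pair of alive vertices is a non-edge of $C_u$ but an edge of $C_z$ for all $z\in X\setminus\{u\}$. By (P3), at most $\operatorname{def}(\Gamma_X)$ colours are active. We show that each $u\in U_0$ is active with probability at least $1/64$. Take $e\in F_u$ with neither end owned by $u$.

- Suppose $e=ww'$ lies inside $T$. Choose an edge outside $F_u$ at each of $w$ and $w'$. With probability at least $2^{-6}$, we have $u\in X$, the other colour of $e$ is outside $X$, and both chosen edges survive. Then the pair $ww'$ makes $u$ active.

- Suppose $e$ is a bar from a body $K$ to $w$. In $C_u$, the vertex $w$ has fewer than $c$ neighbours in the clique $K\cup N_u(K)$, since otherwise (P2) would put $e$ in $C_u$. By (6), some $w'\in N_u(K)$ is therefore not adjacent to $w$ in $C_u$. Choose a bar from $K$ to $w'$ and an edge at $w$, both outside $F_u$. With probability at least $2^{-4}$, we have $u\in X$ and both chosen edges survive. By (5), the pair $ww'$ then makes $u$ active.

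By (8), $|U_0|\le128\varepsilon|T|$.

For $u\in U\setminus U_0$, the set $F_u$ is the union of the stars of the vertices that $u$ owns. So either $u=x^\circ$ for a matched $x\in T$, or $u$ owns at least two vertices of $T$. By (7), the number of matched vertices in $T$ is at least
$$2(|U|-|U_0|)-|T|\ge(1-258\varepsilon)|T|>|T|/2.$$

**Step 4: if $|U|>k$, then $D$ can be enlarged.** Let $x\in T$ be matched, and suppose $D\cup\{x\}$ is not solid. Its only new body is $K'=\{x\}\cup K_1\cup\dots\cup K_j$, where the $K_i$ are the bodies of $D$ adjacent to $x$. So there is $u\in U\setminus\{x^\circ\}$ such that $K'\cup N'$ is not a clique of $C_u$, where $N'=N_{H-F_u}(K')$.

By (5), $x$ is adjacent in $C_u$ to every vertex of $N'$. By (5) and (6), each vertex of each $K_i$ has at least $k-1$ neighbours in $N'\cup\{x\}$ in $C_u$. If $N'$ were a clique of $C_u$, then so would $K'\cup N'$ be, by (P2). Hence there are $y,z\in N'$ that are nonadjacent in $C_u$.

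Choose edges outside $F_u$ from $K'$ to $y$ and to $z$. Let $u_y,u_z$ be their labels with respect to $D\cup\{x\}$. With probability at least $1/16$, we have $u\in X$ and $x^\circ,u_y,u_z\notin X$.

In that event $x,y,z$ are alive. The pair $xy$ is either a surviving edge or lies in some $N_X(K_i)$, so it is an edge of $\Gamma_X$. The same holds for $xz$. But $yz$ is not an edge of $\Gamma_X$, so $x$ is not simplicial in $\Gamma_X$.

By (8), there are at most $32\varepsilon|T|$ such vertices $x$. By Step 3, $D\cup\{x\}$ is solid for some matched $x\in T$.

**Step 5: conclusion.** Repeating Step 4 gives a solid set $D$ with $|U|=k$. It is nonempty because $n>k$. By (5) and (6), $\Gamma_\emptyset$ contains a clique on at least $k$ vertices. By (7), it has at most $|T|-k\le2\varepsilon k\le\ell/2$ other vertices. Each of them has degree at least $\ell$, and so has at least $c$ neighbours in the clique. Thus $\Gamma_\emptyset$ is $c$-connected, and (7) gives $\operatorname{def}(H)=0$. $\square$

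*Proof of Theorem 1.* The lower bound is [1, Lemma 3.2]. For the upper bound we finish as in [1]. Let $G$ be $(k+1)$-connected and let $u$ be a colour. Apply Proposition 7 to $G$ and to $G-u$. By (4), $H$ has $n$ vertices, and the edges of $E\setminus F_u$ form a rigid subgraph of $H$ on $n-1$ vertices. This subgraph is induced, because $E\setminus F_u$ is a flat. So $F_u$ is the star of the remaining vertex. As $u$ was arbitrary, all $n$ vertices of $H$ are matched. Hence $\mathrm W(\mathcal M)\le k+1\le(4\beta+1)c$. $\square$

## 7. The additive bound

For large graphs, cloning shows directly that the set of all matched vertices is solid. In this section, $m=5(d+1)$ and $\ell=10m=50(d+1)$.

**Proposition 8.** Let $G$ be $\max(c+2,\ell+1)$-connected, with $n\ge\max(t+2,\,20r_0/d)$ vertices. Suppose that for each vertex $u$, the graph $G-u$ remains rigid after deleting any $\ell$ or fewer edges. Then $G$ is reconstructible.

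*Proof.* Use the notation of Section 5, with $D$ the set of all matched vertices. Suppose for a contradiction that $T\ne\emptyset$.

**Step 1: unmatched stars.** We claim that
$$|S_w\setminus F_u|>\ell\qquad\text{for every }w\in T\text{ and every colour }u. \tag{9}$$
If $0<|S_w\setminus F_u|\le\ell$, then $G-u-S_w$ is rigid and spans an edge of $S_w$, which is impossible. Applying this to a colour missing from some edge of $S_w$ gives $|S_w|>\ell$.

If $S_w\subseteq F_u$, then (P1) gives $r(E\setminus S_w)\le\rho(n)-d=r(E\setminus F_u)$. Since $E\setminus F_u$ is a flat contained in $E\setminus S_w$, we get $S_w=F_u$. This contradicts $w\in T$, and (9) follows.

**Step 2: $D$ is solid.** Let $x\in D$, and let $C$ be $C_\emptyset$ or some $C_u$ with $u\in U$. The graph $G$ remains rigid after deleting at most two vertices, and $n\ge t+2$. Hence $r(C)\le r(C-x)+d$. Also $\deg_Cx\ge\max(c+1,d)$, and $K_{c+1,c+1}$ is rigid. By Lemma 5, $x$ is simplicial in $C$. Adjacent simplicial vertices have the same closed neighbourhood, and each body is connected in $C$. This proves (5).

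**Step 3: enlarging one body.** If $D=\emptyset$, put $R=\emptyset$ and $C^+=C$. Otherwise fix a body $K_0$, a vertex $x_0\in K_0$, and a set $R$ of $\max(t,\ell+1)$ new vertices. For each $C$ as in Step 2, obtain $C^+$ by making $R\cup\{x_0\}\cup N_C(x_0)$ a clique.

By (P2), $C^+$ is spanned by $C$ together with $|R|$ clones of $x_0$. The cloning bound, submodularity and (P1) therefore give
$$r(C^+ +I)=r(C+I)+d|R| \tag{10}$$
for every set $I$ of pairs in $V(H)$. For nonempty $X\subseteq U$, put $C_X^+=\bigcap_{u\in X}C_u^+$.

Let $N^+_X(K_0)=N_X(K_0)\cup R$, and let $N_X^+(K)=N_X(K)$ for the other bodies. Then $K\cup N_X^+(K)$ is always a clique of $C_X^+$. Call $K$ *healthy* if $|N_X^+(K)|>m$. The body $K_0$ is always healthy. Any other body $K$ has more than $\ell$ labels, because these separate $K^\circ$ from $K_0^\circ$ in $G$.

Let $\Gamma_X$ now denote the subgraph of $C_X^+$ induced by $R$, $T$ and the healthy bodies. For $w\in T$, let $g_X(w)$ be the number of its neighbours in $\Gamma_X$ that lie in $R\cup T$.

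**Step 4: a deficiency bound.** Put $\lambda(g)=\min\{d,\binom{d+1}2/(g+1)\}$. We claim that
$$\operatorname{def}(\Gamma_X)\le 0.05\,d|T|+\sum_{w\in T}\lambda(g_X(w)). \tag{11}$$
We use a random ordering, as in [9]. Start with the clique $R$, add the vertices of $T$ in uniformly random order, and then add the vertices of the healthy bodies. By (P1), a vertex with $j$ earlier neighbours adds at least $\min(d,j)$ to the rank. This is $d$ for the vertices of healthy bodies. For $w\in T$, its expectation is at least the average of $\min(d,j)$ over $0\le j\le g_X(w)$, which is at least $d-\lambda(g_X(w))$.

So, with $N=|V(\Gamma_X)|$, the deficiency is at most $\sum_w\lambda(g_X(w))$ plus
$$\rho(N)-\rho(|R|)-d(N-|R|).$$
This term is $0$ if $D\ne\emptyset$. If $D=\emptyset$, it equals $r_0\le dn/20\le d|T|/20$. This proves (11).

For $X=\emptyset$, all bodies are healthy, and $g_\emptyset(w)\ge\ell$ by (6) and (9). Also $\lambda(\ell)\le d/100$. By (10), $\operatorname{def}(\Gamma_\emptyset)=d(n'-n)=d(|T|-|U|)$. Hence (11) gives
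$$|U|\ge0.94\,|T|. \tag{12}$$

**Step 5: the expected deficiency is small.** Let $X'$ contain each colour independently with probability $1/2$, and put $X=X'\cap U$. By (6) and Hoeffding's inequality, a given body is unhealthy with probability at most $\eta=e^{-0.32\ell}$. Since $\ell\ge100$, we have $(\ell+1)\eta<0.001$.

Fix $w\in T$. We choose at most $\ell$ edges of $S_w$ and a random variable $Y$, bounded above by the number of chosen edges that survive $X'$, such that
$$\mathbb E\,\lambda(\min(Y,m))\le\tfrac14\,d+\tfrac34\cdot\tfrac d5=0.4\,d. \tag{13}$$
Both cases below use the identity $\binom{d+1}2\cdot\frac2m=\frac d5$.

- Suppose two colours $u_1,u_2$ are each on at least $m$ edges of $S_w$. For each of them, choose $m-1$ such edges that do not have the other colour. If $u_1,u_2\in X'$, put $Y=0$. Otherwise let $Y$ count the chosen edges surviving $X'$ for the first $u_i\notin X'$. The latter case has probability $3/4$, and conditional on it $Y\sim\mathrm{Bin}(m-1,1/2)$. For this distribution $\mathbb E[1/(Y+1)]\le2/m$, which gives (13).

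- Otherwise, (9) lets us choose $\ell$ edges of $S_w$ with each colour on at most $m-1$ of them. Let $Y$ count those surviving $X'$, so $\mathbb EY=5m/2$. The survival indicators have variance $3/16$. Two of them have covariance $1/16$ if the edges share a colour, and are independent otherwise. Thus
$$\operatorname{Var}Y\le\frac{3\ell+2\ell(m-2)}{16}\le\frac54m^2 .$$
Cantelli's inequality gives $\Pr(Y\le m/2)\le5/21<1/4$, and (13) follows.

Except with probability at most $\ell\eta$, all bodies met by the chosen edges are healthy. In that event $g_X(w)\ge\min(Y,m)$, since either the counted edges all lie inside $T$, or one of them is a surviving bar to a healthy body. So $\mathbb E\lambda(g_X(w))\le0.401\,d$, and (11) gives
$$\mathbb E\operatorname{def}(\Gamma_X)\le0.451\,d|T|. \tag{14}$$

**Step 6: the expected deficiency is large.** Call $u\in X$ *useful* if there is a set $I_u$ of $d$ edges of $F_u$, each having both ends in $V(\Gamma_X)$ and its other colour outside $X$. By (P1) applied in $G$, together with (10), we have $r(C_u^+ +I_u)=r(C_u^+)+d$. Also $I_u\subseteq E(C_z^+)$ for all $z\in X\setminus\{u\}$. By (P3), $\operatorname{def}(\Gamma_X)$ is at least $d$ times the number of useful colours.

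For $u\in U$, fix $\ell$ edges of $F_u$. Except with probability at most $(\ell+1)\eta$, more than $m$ of them have their other colour outside $X$, and all bodies they meet are healthy. So $u$ is useful with probability at least $0.499$. By (12),
$$\mathbb E\operatorname{def}(\Gamma_X)\ge0.499\,d|U|\ge0.469\,d|T|.$$
This contradicts (14). $\square$

*Proof of Theorem 2.* The graph is $(c+\ell+1)$-connected. It remains $c$-connected, and hence rigid, after deleting one vertex and at most $\ell$ edges. Apply Proposition 8. $\square$

*Proof of Theorem 3.* The family $\mathcal R_d$ has dimensionality $d$, threshold $d+1$, $r_0<0$ and $c=d(d+1)$. Put $h=\binom{d+1}2$, and let $G$ be $\max(2h+2,\,h+\ell+1)$-connected. After deleting one vertex and at most $\max(0,\ell-h)$ edges, it is still $2h$-connected. By Villányi's theorem, it remains rigid after deleting up to $h$ further edges. Proposition 8 gives the upper bound.

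For $d\ge100$ we have $h\ge\ell$, so this bound equals $d(d+1)+2$. The lower bound is $\mathrm W\ge\mathrm{LY}$. $\square$
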